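\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,geometry,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fro}{\mathrm{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BA}{\bm{A}}
\newcommand{\BB}{\bm{B}}
\newcommand{\BD}{\bm{D}}
\newcommand{\BE}{\bm{E}}
\newcommand{\BF}{\bm{F}}
\newcommand{\BH}{\bm{H}}
\newcommand{\BJ}{\bm{J}}
\newcommand{\BL}{\bm{L}}
\newcommand{\BM}{\bm{M}}
\newcommand{\BN}{\bm{N}}
\newcommand{\BQ}{\bm{Q}}
\newcommand{\BR}{\bm{R}}
\newcommand{\BU}{\bm{U}}
\newcommand{\BV}{\bm{V}}
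\newcommand{\BX}{\bm{X}}
\newcommand{\BY}{\bm{Y}}
\newcommand{\BZ}{\bm{Z}}
\newcommand{\BDel}{\bm{\Delta}}
\newcommand{\BSig}{\bm{\Sigma}}
\newcommand{\BPhi}{\bm{\Phi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Recovery Guarantee for\\ Hankel Structured Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hankel Structured Gradient Descent (HSGD), due to Cai, Cai and You, recovers a low-rank Hankel matrix from samples of which a small fraction is arbitrarily corrupted. We give a short proof of its recovery guarantee. The proof separates the long antidiagonals, on which sampling is controlled uniformly by the nuclear norm, from the short ones, which are few. The outlier step enters only through the fact that hard thresholding is a best sparse approximation. Apart from elementary linear algebra, the only outside result used is the matrix Bernstein inequality. The argument also weakens the hypotheses. For example, local linear convergence holds with $\cO(c_s\mu r\log n)$ samples in place of $\cO(c_s^2\mu^2r^2\log n)$.
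\end{abstract}

\section{Introduction}
Let $n=n_1+n_2-1\ge2$. The Hankel mapping $\cH:\C^n\to\C^{n_1\times n_2}$ is given by
\[
[\cH\bm x]_{i,j}=x_{i+j-1},
\]
so that $x_a$ fills the $a$-th antidiagonal. Signals made of $r$ complex exponentials, such as those of nuclear magnetic resonance spectroscopy, have Hankel matrices of rank at most $r$. Measurements of such signals are often incomplete, and some of them may be grossly wrong.

In \emph{robust Hankel matrix completion}, the matrix $\BM:=\cH\bm x^\natural$ has rank $r$ and is to be recovered from $\Pi_\Omega\bm y$, where $\bm y=\bm x^\natural+\bm w^\natural$. Here $\bm w^\natural$ holds the outliers, and $\Pi_\Omega$ sets to zero the coordinates outside $\Omega\subseteq[n]$. Let $\varsigma_a$ be the length of the $a$-th antidiagonal, and put
\[
\cD:=\operatorname{diag}(\sqrt{\varsigma_a}),\qquad \cG:=\cH\cD^{-1},\qquad \bm f:=\cD\bm y,\qquad \bm s^\natural:=\cD\bm w^\natural .
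\]
Then $\cG$ is an isometry onto the Hankel matrices, and $\cG\bm f=\BM+\cG\bm s^\natural$.

Cai, Cai and You \cite{CCY} introduced HSGD for this problem and stated that it converges linearly to $\BM$. This paper gives a simpler proof of their guarantee for the same algorithm.

\subsection{Assumptions and notation}
The three assumptions are those of \cite{CCY}. Let $c_s:=\max\{n/n_1,n/n_2\}$ and
\[
\nu:=c_s\mu r .
\]

\begin{assumption}[Bernoulli sampling]\label{a1}
The indicators $\delta_a$ of the events $\{a\in\Omega\}$ are independent and have mean $p$.
\end{assumption}

\begin{assumption}[$\mu$-incoherence]\label{a2}
The compact SVD $\BM=\BU^\natural\BSig^\natural\BV^{\natural*}$ satisfies $\|\BU^\natural\|_{2,\infty}^2\le\nu/n$ and $\|\BV^\natural\|_{2,\infty}^2\le\nu/n$.
\end{assumption}

\begin{assumption}[$\alpha p$-sparsity]\label{a3}
$\|\Pi_\Omega\bm s^\natural\|_0\le\alpha pn$.
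\end{assumption}

The outliers may depend on $\Omega$. Since $\BU^\natural$ and $\BV^\natural$ have unit columns, Assumption~\ref{a2} forces $n/\nu\le\min\{n_1,n_2\}$. In particular $\nu\ge1$.

The singular values of $\BM$ are $\sigma_1\ge\dots\ge\sigma_r>0$, and $\kappa:=\sigma_1/\sigma_r$. For matrices, $\|\cdot\|_2$, $\|\cdot\|_\fro$ and $\|\cdot\|_*$ are the spectral, Frobenius and nuclear norms, $\|\cdot\|_{2,\infty}$ is the largest Euclidean norm of a row, and $\langle\BX,\BY\rangle=\tr(\BX^*\BY)$. Gradients are taken with respect to $\re\langle\cdot,\cdot\rangle$. The symbols $\lesssim$ and $\gtrsim$ hide suitable absolute constants.

\subsection{Related work and main contributions}
Chen and Chi \cite{CC} treated robust Hankel completion by convex optimization. Without outliers, Cai, Wang and Wei \cite{CWW} analyzed projected gradient descent on the factors, following Zheng and Lafferty \cite{ZL}. They need of order $\nu^2\kappa^2\log n$ samples and a step size of order $1/(\nu^2\kappa\sigma_1)$. HSGD combines this method with a thresholding step modeled on Yi, Park, Chen and Caramanis \cite{YPCC}. Later papers study other algorithms, based on symmetric or Hankel--Toeplitz factorizations \cite{LCZ,HT} or on preconditioning \cite{CHLY}. The guarantee of \cite{CHLY} allows outliers, but it uses fresh samples at each iteration.

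The only earlier proof for HSGD that we know is that of \cite{CCY}. It has ten lemmas and imports further estimates from \cite{Tu,YPCC}. It splits the gradient bounds into eight terms, and it analyzes the outlier step by order statistics, separately on the detected and the missed outliers.\footnote{Two steps in the arXiv version of \cite{CCY} also need repair. The proof of its Theorem~1 takes $\varepsilon_0$ of order $1/\kappa$, while the lemmas it invokes require $pn\gtrsim\varepsilon_0^{-2}\nu^2\log n$. This costs a power of $\kappa$ that is absent from the statement. Also, in the estimate of $T_7$ in its Lemma~8, a factor $p^{-2}$ is replaced by $p^{-1}$. The present proof uses neither step and confirms the theorem as stated.} Our proof has three lemmas besides Bernstein's inequality. It is shorter for the following reasons.
\begin{enumerate}
\item \emph{Long and short antidiagonals are separated.} On the long ones, sampling is bounded by the nuclear norm for all matrices at once, so second-order errors are negligible. On the short ones, the second-order error equals the full error minus a small first-order error, and the full error contributes with the favorable sign.
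\item \emph{Outliers need no case analysis.} Thresholding fits the data at least as well as the true outlier vector does. This fact and the size of the supports suffice, both for the initialization and for the iterations.
\item \emph{One error bound serves both stages.} A global inequality bounds the distance to the solution by the matrix error and the imbalance of the factors. No separate curvature lemma for the regularizer is needed.
\end{enumerate}
Table~\ref{tab} shows that the resulting conditions are weaker than those of \cite{CCY}.

Several ingredients are known. The scheme of bounding the gradient from above and its correlation with the error from below is that of \cite{Tu,ZL,YPCC,CWW}, as is the expansion into first- and second-order errors. Lemma~\ref{lem:sample}(a) is the usual tangent space estimate \cite{CR,CC}, and Lemma~\ref{lem:error} is a variant of inequalities in \cite{Tu,GJZ}. The best-approximation property is the standard tool for iterative hard thresholding \cite{BD}. Liu \cite{Liu} showed, by chaining, that sampling a basis of small spectral norm gives uniform estimates for low-rank matrices. We need only a rank-one estimate of this kind and obtain it by Kronecker flattening, a device familiar from tensor problems \cite{HSS}. The analogue of our seminorm for Gaussian measurements appears in \cite{WCXY}. We have not found the separation of antidiagonals in earlier convergence proofs.

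\begin{table}[t]
\centering
\caption{Sufficient conditions for HSGD, up to absolute constants ($\nu=c_s\mu r$).}\label{tab}
\begin{tabular}{llcc}
\toprule
 & & \cite{CCY} & This paper\\
\midrule
Local & $pn$ at least & $\nu^2\log n$ & $\nu\log n$\\
 & $1/\alpha$ at least & $\nu\kappa^2$ & $\nu\kappa$\\
 & $d_0^2$ at most & $\sigma_r/\kappa$ & $\sigma_r$\\
\midrule
Global & $pn$ at least & $\max\{\nu^2,\nu r\kappa^3\}\log n$ & $\nu r\kappa^2\log n$\\
 & $1/\alpha$ at least & $\nu\max\{\kappa^{3/2}\sqrt r,\kappa^2\}$ & $\nu\kappa\sqrt r$\\
\bottomrule
\end{tabular}
\end{table}

\section{The method}
We stack the factors $\BL\in\C^{n_1\times r}$ and $\BR\in\C^{n_2\times r}$ into $\BZ=[\BL;\BR]$. The loss of \cite{CCY} is $\ell=\psi+\lambda\phi$, where
\begin{align*}
\psi(\BZ;\bm s)&:=\frac1{2p}\big\|\Pi_\Omega\big(\cG^*(\BL\BR^*)+\bm s-\bm f\big)\big\|_2^2+\frac12\big\|(\cI-\cG\cG^*)(\BL\BR^*)\big\|_\fro^2,\\
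\phi(\BZ)&:=\frac14\|\BL^*\BL-\BR^*\BR\|_\fro^2 .
\end{align*}
The operator $\Gamma_t$ retains $\lfloor tn\rfloor$ entries of largest modulus, with ties broken arbitrarily, and sets the others to zero.

\medskip\noindent\textbf{Initialization.} Form
\[
\BM^{(0)}:=p^{-1}\cH\big(\Pi_\Omega\bm y-\Gamma_{\alpha p}(\Pi_\Omega\bm y)\big),
\]
and let $\BU\BSig\BV^*$ be its rank-$r$ truncated SVD. Put
\[
\tilde\BZ^{(0)}:=[\BU\BSig^{1/2};\BV\BSig^{1/2}],\qquad
\cC:=\Big\{\BZ:\|\BZ\|_{2,\infty}^2\le\frac{2\nu}{n}\|\BM^{(0)}\|_2\Big\},\qquad
\BZ^{(0)}:=\Pi_\cC\tilde\BZ^{(0)},
\]
where $\Pi_\cC$ is the Euclidean projection onto $\cC$. This closed convex set is the product $\mathcal L\times\mathcal R$ of \cite{CCY}, because both blocks of $\tilde\BZ^{(0)}$ have squared spectral norm $\|\BM^{(0)}\|_2$.

\medskip\noindent\textbf{Iterative updates.} For $k=0,1,\dots$, compute
\begin{align*}
\bm s^{(k+1)}&=\Gamma_{\gamma_k\alpha p}\big(\Pi_\Omega(\bm f-\cG^*(\BL^{(k)}\BR^{(k)*}))\big),\\
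\BZ^{(k+1)}&=\Pi_\cC\big(\BZ^{(k)}-\eta\nabla_{\BZ}\ell(\BZ^{(k)};\bm s^{(k+1)})\big).
\end{align*}

\subsection{Recovery guarantee}
Let $\BZ^\natural:=[\BU^\natural\BSig^{\natural1/2};\BV^\natural\BSig^{\natural1/2}]$. The error is measured by
\[
\dist(\BZ):=\min_{\BQ\ \text{unitary}}\|\BZ-\BZ^\natural\BQ\|_\fro,\qquad d_k:=\dist(\BZ^{(k)}).
\]
Below, $C_0$ is an absolute constant. The value $C_0=10^7$ works, and no constant has been optimized.

\begin{theorem}[Local convergence]\label{thm:local}
Let Assumptions~\ref{a1}--\ref{a3} hold with $p\ge C_0\nu\log n/n$ and $\alpha\le10^{-5}/(\nu\kappa)$. Take $\lambda=1/16$, $\gamma_k\in[1,2]$ and $\eta=\tilde c/\sigma_1$ with $0<\tilde c\le1/36$. Then, with probability at least $1-5n^{-2}$, the condition $d_0\le\sqrt{\sigma_r}/100$ implies
\[
d_{k+1}^2\le\Big(1-\frac{\eta\sigma_r}{48}\Big)d_k^2\qquad\text{for all }k\ge0 .
\]
\end{theorem}
\begin{proof}
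See Section~\ref{sec:local}.
\end{proof}

\begin{theorem}[Initialization]\label{thm:init}
Let Assumptions~\ref{a1}--\ref{a3} hold with
\[
\theta:=4\alpha\nu+3\sqrt{\frac{\nu\log n}{pn}}\le\frac12 .
\]
Then, with probability at least $1-2n^{-2}$, we have $d_0\le6\theta\kappa\sqrt{r\sigma_r}$ and
\begin{equation}\label{eq:C}
\BZ^\natural\BQ\in\cC\ \text{ for every unitary }\BQ,\qquad \|\BZ\|_{2,\infty}^2\le3\nu\sigma_1/n\ \text{ for every }\BZ\in\cC .
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:init}.
\end{proof}

\begin{corollary}\label{cor}
Let Assumptions~\ref{a1}--\ref{a3} hold with $p\ge C_0\nu r\kappa^2\log n/n$ and $\alpha\le10^{-5}/(\nu\kappa\sqrt r)$, and take the parameters of Theorem~\ref{thm:local}. Then, with probability at least $1-5n^{-2}$,
\[
\|\BL^{(K)}\BR^{(K)*}-\BM\|_\fro\le\varepsilon\|\BM\|_\fro\qquad\text{whenever }\varepsilon\in(0,1)\text{ and }K\ge96\,\tilde c^{-1}\kappa\log\varepsilon^{-1}.
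\]
\end{corollary}
\begin{proof}
The event constructed in the proof of Theorem~\ref{thm:local} includes the conclusions of Theorem~\ref{thm:init}. On it,
$d_0\le(24\cdot10^{-5}+18C_0^{-1/2})\sqrt{\sigma_r}\le\sqrt{\sigma_r}/100$.
Expanding $\BL^{(K)}\BR^{(K)*}$ around the nearest $\BZ^\natural\BQ$ bounds the error by
\[
\sqrt{2\sigma_1}\,d_K+\tfrac12d_K^2\le2\sqrt{\sigma_1}\,d_K\le\sigma_1\Big(1-\frac{\tilde c}{48\kappa}\Big)^{K/2}\le\varepsilon\|\BM\|_\fro .\qedhere
\]
\end{proof}

\begin{remark}
Since $\nu,\kappa\ge1$, Theorem~\ref{thm:local} and Corollary~\ref{cor} contain Theorem~1 and Corollary~1 of \cite{CCY}. Those results assume the conditions in Table~\ref{tab} and $\gamma_k\in[1+1/b_0,2]$ for a fixed $b_0\ge1$. They have contraction factor $1-\eta\sigma_r/64$ and probability $1-6n^{-2}$.
\end{remark}

\begin{remark}
Theorem~2 of \cite{CCY} assumes $pn\ge\varepsilon_0^{-2}\kappa^3\nu r\log n$, $\alpha\le1/(32\nu\kappa)$ and $0<\varepsilon_0<\sqrt{\kappa r}/(8c_0)$, for a constant $c_0$. For any $c_0\ge3$ these conditions give $\theta\le4\alpha\nu+c_0\varepsilon_0/\sqrt{\kappa^3r}\le1/4$. Theorem~\ref{thm:init} then yields
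\[
d_0\le24\alpha\nu\kappa\sqrt{r\sigma_r}+6c_0\varepsilon_0\sqrt{\sigma_r/\kappa},
\]
which is the bound of \cite{CCY} with $24$ and $6$ in place of $26$ and $7$.
\end{remark}

\section{Concluding remarks}
The guarantee for HSGD follows from one concentration inequality, one error bound and a one-step estimate. In the local stage, the number of samples is linear in $r$ and independent of $\kappa$. The extra factor $r\kappa^2$ in Corollary~\ref{cor} comes only from the spectral initialization. For unstructured matrix completion, a multiscale initialization reduces the corresponding loss to a logarithm \cite{CLY}. We leave open whether this can be done in the presence of Hankel structure and outliers.

\appendix
\section{Proofs of theoretical results}
The matrices $\BH_a:=\cG\bm e_a=\varsigma_a^{-1/2}\cH\bm e_a$ form an orthonormal basis of the Hankel matrices. For $S\subseteq[n]$, let $\cP_S:=\cG\Pi_S\cG^*$ be the orthogonal projection onto the span of $\{\BH_a\}_{a\in S}$. Define the positive semidefinite form and seminorm
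\[
\langle\BX,\BY\rangle_\Omega:=\re\big\langle\BX,(p^{-1}\cP_\Omega+\cI-\cG\cG^*)\BY\big\rangle,\qquad \|\BX\|_\Omega:=\langle\BX,\BX\rangle_\Omega^{1/2}.
\]
Each $\cP_S$ commutes with the operator in this form, so it is an orthogonal projection for the form as well. With $\xi_a:=\delta_a/p-1$, we have
\begin{align}
\|\BX\|_\Omega^2&=\|\BX\|_\fro^2+\sum_a\xi_a|\langle\BH_a,\BX\rangle|^2,\label{eq:dev}\\
\|\cP_S\BX\|_\Omega^2&\le p^{-1}|S\cap\Omega|\,\max_a|\langle\BH_a,\BX\rangle|^2.\label{eq:few}
\end{align}

Multiplication by $\BH_a$ or $\BH_a^*$ selects $\varsigma_a$ rows and scales them by $\varsigma_a^{-1/2}$. Hence $\|\BH_a^*\BX\|_\fro\le\|\BX\|_{2,\infty}$ and $\|\BH_a\BY\|_\fro\le\|\BY\|_{2,\infty}$, and therefore
\begin{equation}\label{eq:row}
|\langle\BH_a,\BX\BY^*\rangle|\le\min\{\|\BX\|_{2,\infty}\|\BY\|_\fro,\ \|\BX\|_\fro\|\BY\|_{2,\infty}\}.
\end{equation}
Let $T$ be the space of all matrices $\BU^\natural\BX^*+\BY\BV^{\natural*}$, and let $\cP_T$ be the orthogonal projection onto it. The same observation gives
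\begin{equation}\label{eq:tan}
\|\cP_T\BH_a\|_\fro^2\le\|\BH_a^*\BU^\natural\|_\fro^2+\|\BH_a\BV^\natural\|_\fro^2\le2\nu/n .
\end{equation}

The \emph{short} antidiagonals are those in
\[
\Lambda:=\{a:\varsigma_a\le h\},\qquad h:=\frac{n}{2400\,\nu}.
\]
The maximal length is $n_0:=\min\{n_1,n_2\}>h$, and each smaller length occurs exactly twice. Thus $|\Lambda|\le2h$.

Finally, let $\BJ:=\operatorname{diag}(\bm I_{n_1},-\bm I_{n_2})$, so that $\BZ^*\BJ\BZ=\BL^*\BL-\BR^*\BR$.

\subsection{Technical lemmas}

\begin{lemma}\label{lem:sample}
If $p\ge C_0\nu\log n/n$, then with probability at least $1-3n^{-2}$:
\begin{enumerate}
\item[(a)] $\frac12\|\BA\|_\fro^2\le\|\BA\|_\Omega^2\le\frac32\|\BA\|_\fro^2$ for all $\BA\in T$;
\item[(b)] $\|(\cI-\cP_\Lambda)\BX\|_\Omega\le\sqrt2\,\|\BX\|_*$ for all $\BX\in\C^{n_1\times n_2}$;
\item[(c)] $|\Omega\cap\Lambda|\le3ph$.
\end{enumerate}
\end{lemma}

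\begin{proof}
We apply Bernstein's inequality, in the form of Lemma~\ref{lem:bern}, to three families $\{\BX_a\}$, with $t=1/2$ and $\beta=5/h=12000\nu/n$. Each time, $\|\sum_a\xi_a\BX_a\|_2\le1/2$ fails with probability at most $2n^2\exp(-pn/(128000\nu))\le n^{-2}$.

(a) Take $\BX_a=\bm t_a\bm t_a^*$, where $\bm t_a$ is the vectorization of $\cP_T\BH_a$. Bessel's inequality gives $\sum_a\BX_a\preceq\bm I$. By \eqref{eq:tan}, both $\|\BX_a\|_2$ and $\|\sum_a\BX_a^2\|_2$ are at most $2\nu/n\le\beta$. For $\BA\in T$ we have $\langle\BH_a,\BA\rangle=\langle\cP_T\BH_a,\BA\rangle$, so the sum in \eqref{eq:dev} has modulus at most $\frac12\|\BA\|_\fro^2$.

(b) Take $\BX_a=\BH_a\otimes\BH_a^*$ for $a\notin\Lambda$, and $\BX_a=\bm0$ otherwise. For $a\notin\Lambda$ we have $\|\BX_a\|_2=1/\varsigma_a\le1/h$, and $\BX_a\BX_a^*=\BH_a\BH_a^*\otimes\BH_a^*\BH_a$ is diagonal. Its diagonal entry with index $(i,j)$ is $\varsigma_a^{-2}$ if antidiagonal $a$ meets both row $i$ and column $j$, and is zero otherwise. At most $n_0$ antidiagonals meet both. Counting those of length $n_0$ separately gives
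\[
\Big\|\sum_a\BX_a\BX_a^*\Big\|_2\le2\sum_{k>h}\frac1{k^2}+\frac{n_0}{n_0^2}\le\frac4h+\frac1h=\beta .
\]
The same bound holds for $\sum_a\BX_a^*\BX_a$. For unit vectors $\bm u,\bm v$, identity \eqref{eq:dev} now gives
\[
\|(\cI-\cP_\Lambda)(\bm u\bm v^*)\|_\Omega^2\le1+\sum_{a\notin\Lambda}\xi_a|\bm u^*\BH_a\bm v|^2
=1+(\bm u\otimes\bm v)^*\Big(\sum_a\xi_a\BX_a\Big)(\bm v\otimes\bm u)\le2 .
\]
The general case follows from the SVD of $\BX$ and the triangle inequality.

(c) Take the scalars $\BX_a=1/h$ for $a\in\Lambda$, and $0$ otherwise. Their squares sum to at most $2/h\le\beta$. We obtain $p^{-1}|\Omega\cap\Lambda|\le|\Lambda|+h/2\le3h$.
\end{proof}

\begin{lemma}\label{lem:error}
Every $\BZ=[\BL;\BR]$ satisfies
\[
\sigma_r\dist(\BZ)^2\le4\|\BL\BR^*-\BM\|_\fro^2+\|\BL^*\BL-\BR^*\BR\|_\fro^2 .
\]
\end{lemma}

\begin{proof}
By the polar decomposition, there is a unitary $\BQ$ such that $\BZ_\star:=\BZ^\natural\BQ$ satisfies $\BZ_\star^*\BZ\succeq\bm0$. Put $\BDel:=\BZ-\BZ_\star$ and $\BX:=\BZ+\BZ_\star$. Then $\BX^*\BDel=\BZ^*\BZ-\BZ_\star^*\BZ_\star$ is Hermitian, and $\BX^*\BX\succeq\BZ_\star^*\BZ_\star\succeq2\sigma_r\bm I$. So the matrix $\BPhi:=\BZ\BZ^*-\BZ_\star\BZ_\star^*=\frac12(\BX\BDel^*+\BDel\BX^*)$ satisfies
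\[
\|\BPhi\|_\fro^2=\tfrac12\|\BX\BDel^*\|_\fro^2+\tfrac12\|\BX^*\BDel\|_\fro^2\ge\sigma_r\|\BDel\|_\fro^2\ge\sigma_r\dist(\BZ)^2 .
\]
The off-diagonal blocks of $\BPhi$ are $\BL\BR^*-\BM$ and its adjoint, and conjugation by $\BJ$ changes their sign. Since $\BZ_\star^*\BJ\BZ_\star=\bm0$, it follows that
\[
\|\BPhi\|_\fro^2-4\|\BL\BR^*-\BM\|_\fro^2=\tr(\BJ\BPhi\BJ\BPhi)=\|\BZ^*\BJ\BZ\|_\fro^2-2\|\BZ_\star^*\BJ\BZ\|_\fro^2\le\|\BZ^*\BJ\BZ\|_\fro^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:init} (guaranteed initialization)}\label{sec:init}
\begin{proof}
\textbf{Step 1: spectral error.} By incoherence, the entries of $\BM/\sigma_1$ have modulus at most $\nu/n$, and its rows and columns have squared norm at most $\nu/n$. Let $\BX_a:=x_a^\natural\cH\bm e_a/\sigma_1$. The sums $\sum_a\BX_a\BX_a^*$ and $\sum_a\BX_a^*\BX_a$ are diagonal and list these squared norms. So Lemma~\ref{lem:bern} applies with $\beta=\nu/n$ and $t=3\sqrt{\nu\log n/(pn)}$. It gives
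\[
\|p^{-1}\cH\Pi_\Omega\bm x^\natural-\BM\|_2\le t\sigma_1
\]
except with probability $(n+1)n^{-27/8}\le2n^{-2}$.

Let $\bm g:=\Gamma_{\alpha p}(\Pi_\Omega\bm y)$ and $\bm v:=\Pi_\Omega\bm y-\bm g$, so that $\BM^{(0)}=p^{-1}\cH\bm v$. The vector $\bm g$ is a best $\ell_1$ approximation of $\Pi_\Omega\bm y$ with at most $\alpha pn$ nonzero entries. Comparing it with $\Pi_\Omega\bm w^\natural$ gives $\|\bm v\|_1\le\|\Pi_\Omega\bm x^\natural\|_1$. The vectors $\bm v$ and $\Pi_\Omega\bm x^\natural$ agree outside the support $S$ of $\Pi_\Omega\bm w^\natural-\bm g$, and $|S|\le2\alpha pn$. Hence $\|\Pi_S\bm v\|_1\le\|\Pi_S\bm x^\natural\|_1$. As $\|\cH\bm e_a\|_2=1$ for every $a$,
\[
\|\cH(\bm v-\Pi_\Omega\bm x^\natural)\|_2\le\|\bm v-\Pi_\Omega\bm x^\natural\|_1\le2\|\Pi_S\bm x^\natural\|_1\le4\alpha p\nu\sigma_1 .
\]
Together, the two estimates give $\|\BM^{(0)}-\BM\|_2\le\theta\sigma_1$.

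\textbf{Step 2: the factors.} Since $\theta\le1/2$, we have $\sigma_1/2\le\|\BM^{(0)}\|_2\le3\sigma_1/2$. With $\|\BZ^\natural\BQ\|_{2,\infty}^2\le\nu\sigma_1/n$, this proves \eqref{eq:C}. In particular, $\Pi_\cC$ is nonexpansive and fixes every $\BZ^\natural\BQ$, so it does not increase $\dist$.

By the Eckart--Young theorem, $\|\BU\BSig\BV^*-\BM\|_2\le2\theta\sigma_1$. This difference has rank at most $2r$. Also $\tilde\BZ^{(0)*}\BJ\tilde\BZ^{(0)}=\bm0$, so Lemma~\ref{lem:error} gives
\[
d_0\le\dist(\tilde\BZ^{(0)})\le\frac{2}{\sqrt{\sigma_r}}\cdot\sqrt{2r}\cdot2\theta\sigma_1\le6\theta\kappa\sqrt{r\sigma_r}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local} (local convergence)}\label{sec:local}
The next lemma is deterministic. It compares the distance and the gradient with a single quantity $\tau$, where $\tau^2/2$ is the loss evaluated at the true outliers.

\begin{lemma}\label{lem:step}
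Let Assumptions~\ref{a2} and~\ref{a3} and conclusions (a)--(c) of Lemma~\ref{lem:sample} hold. Let $\alpha\le10^{-5}/(\nu\kappa)$, $\lambda=1/16$ and $\gamma\in[1,2]$. Suppose that $\BZ=[\BL;\BR]$ satisfies $\|\BZ\|_{2,\infty}^2\le3\nu\sigma_1/n$ and $d:=\dist(\BZ)\le\sqrt{\sigma_r}/100$. Let $\BZ_\star=[\BL_\star;\BR_\star]$ be a nearest point of the form $\BZ^\natural\BQ$, and put
\[
\BDel=[\BDel_L;\BDel_R]:=\BZ-\BZ_\star,\quad \BE:=\BL\BR^*-\BM,\quad \BD:=\BZ^*\BJ\BZ,\quad
\tau^2:=\|\BE\|_\Omega^2+\tfrac1{32}\|\BD\|_\fro^2 .
\]
If $\bm s=\Gamma_{\gamma\alpha p}(\Pi_\Omega(\bm f-\cG^*(\BL\BR^*)))$ and $\nabla\ell=\nabla_{\BZ}\ell(\BZ;\bm s)$, then
\[
\sqrt{\sigma_r}\,d\le6\tau,\qquad \re\langle\nabla\ell,\BDel\rangle\ge\tfrac12\tau^2,\qquad \|\nabla\ell\|_\fro\le3\sqrt{\sigma_1}\,\tau .
\]
\end{lemma}

\begin{proof}
Let $\BF:=\BE+\cG(\bm s-\Pi_\Omega\bm s^\natural)$, so that $\psi(\BZ;\bm s)=\frac12\|\BF\|_\Omega^2$. For a direction $\BY=[\BY_L;\BY_R]$, write $\cW(\BY):=\BL\BY_R^*+\BY_L\BR^*$. Differentiating with $\bm s$ fixed gives
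\begin{equation}\label{eq:grad}
\re\langle\nabla\ell,\BY\rangle=\langle\BF,\cW(\BY)\rangle_\Omega+\tfrac1{32}\re\langle\BD,\BZ^*\BJ\BY+\BY^*\BJ\BZ\rangle .
\end{equation}
By \eqref{eq:few}, \eqref{eq:row} and the bound on the rows of $\BZ$, every $S\subseteq[n]$ satisfies
\begin{equation}\label{eq:W}
\|\cP_S\cW(\BY)\|_\Omega^2\le\frac{6\nu\sigma_1|S\cap\Omega|}{pn}\,\|\BY\|_\fro^2 .
\end{equation}

\textbf{Step 1: distance.} Write $\BE=\BA+\BB$, where
\[
\BA:=\BL_\star\BDel_R^*+\BDel_L\BR_\star^*\in T,\qquad \BB:=\BDel_L\BDel_R^*,\qquad \|\BB\|_*\le d^2/2 .
\]
We can control $\BB$ on the long antidiagonals and $\BA$ on the short ones. Accordingly, set $\BN:=(\cI-\cP_\Lambda)\BB-\cP_\Lambda\BA$. Then
\begin{equation}\label{eq:split}
\BA=(\cI-\cP_\Lambda)\BE-\BN,\qquad \BB=\cP_\Lambda\BE+\BN .
\end{equation}
By \eqref{eq:few}, \eqref{eq:tan} and (c), we have $\|\cP_\Lambda\BA\|_\Omega^2\le(6h\nu/n)\|\BA\|_\fro^2=\|\BA\|_\fro^2/400$. With (b), this gives
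\[
\|\BN\|_\Omega\le d^2+\tfrac1{20}\|\BA\|_\fro .
\]
By (a) and \eqref{eq:split}, $\|\BA\|_\fro/\sqrt2\le\|\BE\|_\Omega+\|\BN\|_\Omega$. Hence $\|\BA\|_\fro\le2\|\BE\|_\Omega+2d^2$, and so $\|\BE\|_\fro\le2\|\BE\|_\Omega+\frac52d^2$. Lemma~\ref{lem:error} now yields
\[
\sqrt{\sigma_r}\,d\le\big(16\|\BE\|_\Omega^2+\|\BD\|_\fro^2\big)^{1/2}+5d^2\le\sqrt{32}\,\tau+\tfrac1{20}\sqrt{\sigma_r}\,d .
\]
Thus $\sqrt{\sigma_r}\,d\le6\tau$, which is the first claim. Consequently
\begin{equation}\label{eq:N}
d^2\le0.06\,\tau,\qquad \|\BN\|_\Omega\le d^2+\tfrac1{10}(\tau+d^2)\le\tau/6 .
\end{equation}

\textbf{Step 2: outliers.} The vector $\bm s$ minimizes $\psi(\BZ;\cdot)$ among vectors with at most $\gamma\alpha pn$ nonzero entries, and $\Pi_\Omega\bm s^\natural$ is such a vector. Hence
\begin{equation}\label{eq:F}
\|\BF\|_\Omega\le\|\BE\|_\Omega\le\tau .
\end{equation}
Moreover $\BF-\BE=\cP_S(\BF-\BE)$, where $S$ is the support of $\bm s-\Pi_\Omega\bm s^\natural$ and $|S|\le3\alpha pn$. By \eqref{eq:W}, \eqref{eq:F} and the first claim,
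\begin{equation}\label{eq:out}
|\langle\BF-\BE,\cW(\BDel)\rangle_\Omega|\le2\tau\sqrt{18\alpha\nu\sigma_1}\,d\le12\sqrt{18\alpha\nu\kappa}\;\tau^2\le\tau^2/6 .
\end{equation}

\textbf{Step 3: correlation.} By \eqref{eq:split}, $\cW(\BDel)=\BE+\BB=\BE+\cP_\Lambda\BE+\BN$. Since $\langle\BE,\cP_\Lambda\BE\rangle_\Omega\ge0$, the bounds \eqref{eq:N} and \eqref{eq:out} give
\[
\langle\BF,\cW(\BDel)\rangle_\Omega\ge\|\BE\|_\Omega^2-\tau^2/6-\tau^2/6 .
\]
Next, $\BZ_\star^*\BJ\BZ_\star=\bm0$ implies $\BZ^*\BJ\BDel+\BDel^*\BJ\BZ=\BD+\BDel^*\BJ\BDel$. So for $\BY=\BDel$ the last term of \eqref{eq:grad} is at least
\[
\tfrac1{32}\|\BD\|_\fro^2-\tfrac1{32}\|\BD\|_\fro\,d^2\ge\tfrac1{32}\|\BD\|_\fro^2-\tau^2/6 .
\]
Adding the two bounds proves the second claim.

\textbf{Step 4: size of the gradient.} Let $\|\BY\|_\fro=1$. Write $\cW(\BY)=\BA'+\BB'$, where
\[
\BA':=\BL_\star\BY_R^*+\BY_L\BR_\star^*\in T,\qquad \BB':=\BDel_L\BY_R^*+\BY_L\BDel_R^* .
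\]
Then $\|\BA'\|_\fro\le\sqrt{2\sigma_1}$ and $\|\BB'\|_*\le d$. By \eqref{eq:W} and (a)--(c),
\begin{align*}
\|\cW(\BY)\|_\Omega&\le\|\cP_\Lambda\cW(\BY)\|_\Omega+\|\BA'\|_\Omega+\|(\cI-\cP_\Lambda)\BB'\|_\Omega\\
&\le\sqrt{18\sigma_1/2400}+\sqrt{3\sigma_1}+\sqrt2\,d\le2\sqrt{\sigma_1}.
\end{align*}
Also $\|\BZ\|_2\le\sqrt{2\sigma_1}+d\le2\sqrt{\sigma_1}$. By \eqref{eq:grad} and \eqref{eq:F},
\[
\re\langle\nabla\ell,\BY\rangle\le2\sqrt{\sigma_1}\,\tau+\tfrac1{16}\|\BZ\|_2\|\BD\|_\fro\le3\sqrt{\sigma_1}\,\tau .
\]
Taking the supremum over $\BY$ proves the third claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The hypotheses imply $\theta\le1/2$. So the conclusions of Theorem~\ref{thm:init} and Lemma~\ref{lem:sample} hold together with probability at least $1-5n^{-2}$. We work on this event.

Suppose that $d_k\le\sqrt{\sigma_r}/100$. Since $\BZ^{(k)}\in\cC$, property \eqref{eq:C} shows that Lemma~\ref{lem:step} applies to $\BZ=\BZ^{(k)}$, and that $\BZ_\star\in\cC$. As $\Pi_\cC$ is nonexpansive and $\eta\sigma_1\le1/36$,
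\[
d_{k+1}^2\le\|\BDel-\eta\nabla\ell\|_\fro^2\le d_k^2-\eta\tau^2+9\eta^2\sigma_1\tau^2\le d_k^2-\tfrac34\eta\tau^2\le\Big(1-\frac{\eta\sigma_r}{48}\Big)d_k^2 .
\]
In particular $d_{k+1}\le d_k$, and the theorem follows by induction.
\end{proof}

\section{Supporting lemma}
We use the matrix Bernstein inequality \cite[Theorem~1.6]{Tropp}. Let $\BY_a$ be finitely many independent, mean-zero, complex $N_1\times N_2$ random matrices. Suppose that $\|\BY_a\|_2\le R$ almost surely, and that $\sum_a\mathbb E\,\BY_a\BY_a^*$ and $\sum_a\mathbb E\,\BY_a^*\BY_a$ have spectral norm at most $v$. Then, for $t>0$,
\[
\mathbb P\Big(\Big\|\sum_a\BY_a\Big\|_2\ge t\Big)\le(N_1+N_2)\exp\Big(\frac{-t^2/2}{v+Rt/3}\Big).
\]

\begin{lemma}\label{lem:bern}
Let $\BX_1,\dots,\BX_n$ be fixed $N_1\times N_2$ matrices such that $\max_a\|\BX_a\|_2$, $\|\sum_a\BX_a\BX_a^*\|_2$ and $\|\sum_a\BX_a^*\BX_a\|_2$ are all at most $\beta$. Under Assumption~\ref{a1}, for $0<t\le1$,
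\[
\mathbb P\Big(\Big\|\sum_a\xi_a\BX_a\Big\|_2\ge t\Big)\le(N_1+N_2)\exp\Big(-\frac{3pt^2}{8\beta}\Big).
\]
\end{lemma}
\begin{proof}
We have $\mathbb E\,\xi_a=0$, $|\xi_a|\le1/p$ and $\mathbb E\,\xi_a^2\le1/p$. Apply the inequality above with $R=v=\beta/p$.
\end{proof}

\end{document}
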